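\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{A sharp converse to the discrete-time Matsumoto--Yor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generalized Inverse Gaussian distributions, Hausdorff dimension, Intertwining relation, Markov functions, Matsumoto--Yor theorem, Sum-product estimates}

\begin{abstract}
Consider a product of i.i.d.\ lower triangular matrices of $SL_2$ with lower corner $1$ and positive diagonal. We prove that if the lower corner of the product is a Markov chain, homogeneous or not, then the law of the diagonal entry is either a Generalized Inverse Gaussian (GIG) law or is carried by a set of Hausdorff dimension zero. No density, moment or intertwining relation is assumed. The threshold is optimal in the scale of gauge functions. The theorem extends to increments with a random, observed, lower corner. We also show that, under a logarithmic moment, the exceptional laws are degenerate: their lower corner determines the whole walk.
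\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and literature}
Let $B^{(\lambda)}$ be a real Brownian motion with drift $\lambda$. Matsumoto and Yor \cite{MY1,MY2} discovered that
$$e^{B_t^{(\lambda)}}\int_0^t e^{-2B_s^{(\lambda)}}\,ds,\qquad t\ge0,$$
is a Markov process in its own filtration, which is strictly smaller than the Brownian one. Pitman's theorem \cite{Pitman} is a scaling limit of this fact. Chhaibi \cite{Chhaibi} realized the process as the lower corner of a triangular matrix. The discrete-time counterpart is the random walk
\begin{equation}\label{model}
b_n:=g_0g_1\cdots g_{n-1}=\begin{pmatrix}X_n&0\\ Z_n&X_n^{-1}\end{pmatrix},
\qquad g_n:=\begin{pmatrix}\gamma_n&0\\ \delta_n&\gamma_n^{-1}\end{pmatrix}.
\end{equation}
In the basic model, $\delta_n=1$ and the $\gamma_n$ are i.i.d.\ with a law $\mu$ on $\R_+^*$. For $\lambda\in\R$ and $a>0$, write $GIG(\lambda,a,a)$ for the law on $\R_+^*$ with density proportional to $x^{\lambda-1}e^{-\frac{a^2}{2}(x+\frac1x)}$.

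H\'erent \cite{Herent} proved that $Z=(Z_n)_{n\ge1}$ is a Markov chain when $\mu$ is such a law. He also obtained a converse (th.~4.2 in \cite{Herent}): among the laws with a $\mathcal C^1$ density supported on $\R_+$, these are the only ones for which the Rogers--Pitman condition \cite{RP}
\begin{equation}\label{RP}
\PP(X_n\in dx\mid Z_1,\dots,Z_n)=\Lambda(Z_n,dx)\quad\text{a.s., for all }n\ge1,
\end{equation}
holds with a kernel $\Lambda$ independent of $n$. His proof compares the times $n=2$ and $n=3$ and solves a functional equation for the logarithmic derivative of the density.

The direct statement has been developed in several directions. We refer to Chhaibi \cite{Chhaibi} for semisimple groups, to Arista, Bisi and O'Connell \cite{ABO} for positive definite matrices, to Rapenne and Sabot \cite{RS} for a version arising from the vertex reinforced jump process, and to Chhaibi and Defosseux \cite{CD} for Jordan algebras. For the converse we know of nothing beyond \cite{Herent}.

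\subsection{Contributions of this work}
We ask for which laws $\mu$ the process $Z$ is Markov. Throughout, Markov chains are allowed to be inhomogeneous in time. Our main result (Theorem \ref{main}) is the following dichotomy, valid for every probability measure $\mu$ on $\R_+^*$.
\begin{quote}
\emph{If $Z$ is a Markov chain, then either $\mu=GIG(\lambda,a,a)$ for some $\lambda\in\R$ and $a>0$, or $\mu$ is carried by a set of Hausdorff dimension zero.}
\end{quote}
Thus \eqref{RP} is replaced by the bare Markov property, and the characterization covers rough densities, laws with atoms and singular laws of any positive dimension. We prove it more generally for i.i.d.\ pairs $(\gamma_n,\delta_n)$, when the $\delta_n$ are observed along with $Z$ (Theorem \ref{general}).

One would like to reduce the second alternative to Dirac masses, or at least to atomic laws. This is impossible. We show in Theorem \ref{sharp} that a bound $\mu(I)=O(h(|I|))$ on intervals excludes all exceptions \emph{if and only if} the gauge $h$ is $O(r^s)$ for some $s>0$.

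We do not list the exceptional laws, but we give two characterizations which need no assumption on the dimension. If $\E|\log\gamma_0|<\infty$, then $Z$ is a Markov chain which does not determine the walk if and only if $\mu=GIG(\lambda,a,a)$ with $\lambda>0$ (Theorem \ref{lossy}). If $\log\gamma_0$ is symmetric up to an exponential tilt, the only exception is $\gamma_0=1$ (Theorem \ref{symmetric}).

The proof takes place at infinity. After a change of measure which preserves the Markov property, $Z_n/X_n$ has a finite limit $N_\infty$. The Markov property makes the conditional law of $N_\infty$ given $Z$ a limit of functions of $Z_n$. We show that $Z_n$ forgets the first increments in total variation, so that $N_\infty$ is independent of $Z$. This independence contains the Matsumoto--Yor independence property, which Letac and Weso{\l}owski \cite{LW} proved to be characteristic of GIG and gamma laws.

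The delicate step is the loss of memory, since the law of $b_n$ may be singular for every $n$. For it we use Bourgain's theorem \cite{Bourgain} on the Fourier decay of multiplicative convolutions. The scheme of iterating a small gain at high frequencies is also due to Bourgain, in his study of Furstenberg measures \cite{Bourgain2}. Our counterexamples follow M\'ath\'e's way of avoiding polynomial configurations with translated lattices \cite{Mathe}.

\subsection{Organization of the paper}
Section 2 fixes the notation. In Section 3 we turn the Markov property into a conditional independence and find its symmetries. Section 4 contains the Fourier estimates, and Section 5 the independence of $N_\infty$ and $Z$. The main theorem is proved in Section 6. Section 7 deals with dimension zero. The Appendix states the two external theorems on which we rely and proves two technical lemmas.

\section{Preliminaries}

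\subsection{The coefficients of the random walk}
Unless otherwise stated, $(\gamma_n,\delta_n)_{n\ge0}$ is an arbitrary i.i.d.\ sequence in $(\R_+^*)^2$. From \eqref{model} we have $X_0=1$, $Z_0=0$ and
\begin{equation}\label{rec}
X_{n+1}=X_n\gamma_n,\qquad Z_{n+1}=Z_n\gamma_n+\frac{\delta_n}{X_n}.
\end{equation}
The unipotent part of $b_n$ in the $NA$ factorization has lower corner
$$N_n:=\frac{Z_n}{X_n}=\sum_{k=0}^{n-1}\frac{\delta_k}{X_kX_{k+1}},$$
which increases to a limit $N_\infty\in(0,+\infty]$. If two consecutive blocks of increments have coefficients $(X',N')$ and $(X'',N'')$, their product has coefficients
\begin{equation}\label{blocks}
X=X'X'',\qquad N=N'+N''/X'^2 .
\end{equation}
We use the $\sigma$-fields
$$\cD:=\sigma(\delta_k,\,k\ge0),\quad \cH_n:=\sigma(\delta_0,\dots,\delta_{n-1},Z_n),\quad \cZ_n:=\sigma(\delta_0,\dots,\delta_{n-1},Z_1,\dots,Z_n),$$
and $\cZ_\infty:=\bigvee_n\cZ_n$. Let $\mu_z$ be the law of $\gamma_0$ given $\delta_0=z$, and $\PP^\delta$ the conditional probability given $\cD$. Under $\PP^\delta$ the $\gamma_k$ are independent with laws $\mu_{\delta_k}$. In the basic model, $\cD$ is trivial, $\PP^\delta=\PP$ and $\mu_1=\mu$.

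The second identity below is Lemma 3.1 of \cite{Herent} when $\delta_n=1$.

\begin{lemma}\label{algebra}
For $1\le i\le n$,
\begin{gather}
\frac1{N_i}-\frac1{N_n}=\sum_{k=i}^{n-1}\frac{\delta_k}{Z_kZ_{k+1}},\label{tele}\\
\sum_{k=0}^{n-1}\frac{\gamma_k+\gamma_k^{-1}}{\delta_k}=\frac{X_n+X_n^{-1}}{Z_n}+\sum_{k=1}^{n-1}\frac{Z_k^2+Z_{k+1}^2+\delta_k^2}{\delta_kZ_kZ_{k+1}}.\label{energy}
\end{gather}
Moreover, the lower corner of $g_i\cdots g_{n-1}$ is $\cZ_n$-measurable.
\end{lemma}
\begin{proof}
Dividing $N_{k+1}-N_k=\delta_k/(X_kX_{k+1})$ by $N_kN_{k+1}$ and summing gives \eqref{tele}. By \eqref{rec},
$$\frac{\gamma_k}{\delta_k}=\frac{Z_{k+1}}{\delta_kZ_k}-\frac1{X_kZ_k}\quad(k\ge1),\qquad
\frac1{\gamma_k\delta_k}=\frac{Z_k}{\delta_kZ_{k+1}}+\frac1{X_{k+1}Z_{k+1}}\quad(k\ge0).$$
We add these equalities and express $\gamma_0/\delta_0=1/N_1$ by \eqref{tele} to get \eqref{energy}. Finally, the lower corner of $b_i^{-1}b_n$ is $X_iZ_n-Z_iX_n=Z_iZ_n(1/N_i-1/N_n)$, and \eqref{tele} applies.
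\end{proof}

\subsection{Measures of dimension zero}
\begin{definition}
A probability measure on $\R_+^*$ is zero-dimensional if it gives full mass to a Borel set of Hausdorff dimension zero.
\end{definition}

Let $B(x,r):=[x-r,x+r]$. For a probability measure $\nu$ on $\R_+^*$ and an integer $l\ge2$, set
$$E_l(\nu):=\{x\in[1/l,l]:\ \nu(B(x,r))\le l\,r^{1/l}\text{ for all }r>0\}.$$
The next lemma is standard.

\begin{lemma}\label{dim}
For every interval $I$ we have $\nu(I\cap E_l(\nu))\le l|I|^{1/l}$. The measure $\nu$ is zero-dimensional if and only if $\nu(E_l(\nu))=0$ for all $l$.
\end{lemma}
\begin{proof}
If $x\in I\cap E_l(\nu)$, then $I\subset B(x,|I|)$, whence the inequality. It shows that the restriction of $\nu$ to $E_l(\nu)$ vanishes on sets of dimension zero. Conversely, let $s>0$. A point $x>0$ lying in no $E_l(\nu)$ satisfies $\nu(B(x,r))\ge r^s$ for arbitrarily small $r$. By Vitali's covering lemma the set of these points has finite $s$-dimensional Hausdorff measure. As $s$ is arbitrary, this set has dimension zero.
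\end{proof}

Our hypothesis on the increments will be
\begin{equation}\label{H}\tag{H}
\text{with positive probability, $\mu_{\delta_0}$ is not zero-dimensional.}
\end{equation}
For $s\in(0,1)$ and $R>1$, let $\cM(s,R)$ be the set of probability measures $\nu$ on $[1/R,R]$ such that $\nu(I)\le R|I|^s$ for all intervals $I$. Under \eqref{H} there are $s$, $R$, a number $p\in(0,1)$, a Borel set $D\subset[1/R,R]$ and a kernel $(\nu_z)_{z\in D}$ such that
\begin{equation}\label{minor}
\PP(\delta_0\in D)>0,\qquad \nu_z\in\cM(s,R)\ \text{ and }\ \mu_z\ge p\,\nu_z\quad\text{for }z\in D.
\end{equation}
Indeed, take $D=\{z\in[1/l,l]:\mu_z(E_l(\mu_z))\ge1/l\}$ with $l$ large, let $\nu_z$ be $\mu_z$ conditioned on $E_l(\mu_z)$, and put $s=p=1/l$ and $R=l^2$.

\section{Markov property and conditional independence}

We shall use the Markov property only through the following consequence:
\begin{equation}\label{C}\tag{C}
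\mathcal L(X_n\mid\cZ_n)=\mathcal L(X_n\mid\cH_n)\quad\text{a.s., for all }n\ge1.
\end{equation}

\begin{lemma}\label{MtoC}
Assume that $(\delta_{n-1},Z_n)_{n\ge1}$ is a Markov chain, or that almost surely $Z$ is a Markov chain under $\PP^\delta$. Then \eqref{C} holds.
\end{lemma}
\begin{proof}
Let $\ell(v):=\E(e^{-v\gamma_0/\delta_0})>0$. By \eqref{rec}, for $t>0$ and $\mathcal G\in\{\cZ_n,\cH_n\}$,
$$\E\big(e^{-tZ_{n+1}/\delta_n}\mid\mathcal G\big)=\ell(tZ_n)\,\E\big(e^{-t/X_n}\mid\mathcal G\big).$$
Under either assumption the left-hand side is the same for both choices of $\mathcal G$. For the second assumption, condition on $\cD\vee\cZ_n$ and then integrate out $(\delta_k)_{k\ge n}$, which is independent of $\cZ_n$. Hence the two conditional laws of $1/X_n$ a.s.\ have the same Laplace transform at all rational $t>0$, and they coincide.
\end{proof}

\begin{lemma}\label{sym}
Property \eqref{C} is preserved by each of the following operations on the law of $(\gamma_0,\delta_0)$:
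\begin{enumerate}[(a)]
\item replacing it by the law of $(\gamma_0^{-1},\delta_0)$;
\item multiplying it by $w_\theta(x,z):=x^\theta\exp\big(-z-\frac{x+1/x}{z}\big)$, where $\theta\in\R$, and normalizing.
\end{enumerate}
After operation (b), $\log\gamma_0$ and $\log\delta_0$ are integrable. If $\PP(\gamma_0>1)>0$ and $\theta$ is large, then $N_\infty<\infty$ a.s.\ for the new law.
\end{lemma}
\begin{proof}
(a) Fix $n$ and build $\check X_k,\check Z_k$, for $k\le n$, from the increments
\begin{equation}\label{reverse}
(\check\gamma_k,\check\delta_k):=(\gamma_{n-1-k}^{-1},\delta_{n-1-k}),\qquad 0\le k<n.
\end{equation}
Exchanging the two diagonal entries reverses the order of products of lower triangular matrices. So $\check Z_k$ is the lower corner of $g_{n-k}\cdots g_{n-1}$. In particular $\check Z_n=Z_n$, while $\check X_n=1/X_n$. Lemma \ref{algebra} gives $\cH_n=\check\cH_n\subset\check\cZ_n\subset\cZ_n$, and \eqref{C} passes to the reversed increments.

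(b) Since $z+\frac{x+1/x}z\ge\max(z,2/z,2\sqrt{x+1/x})$, the function $w_\theta(x,z)(1+|\log x|+|\log z|)$ is bounded. So the new law is well defined and has logarithmic moments. By \eqref{energy}, the density of the first $n$ new increments with respect to the old ones is a positive $\cZ_n$-measurable variable times $W:=X_n^\theta e^{-(X_n+1/X_n)/Z_n}$. By Bayes' formula, the new conditional expectation of a bounded variable $f(X_n)$ given $\cZ_n$ is
$$\E(f(X_n)W\mid\cZ_n)\,/\,\E(W\mid\cZ_n).$$
It is $\cH_n$-measurable by \eqref{C}.

Suppose that $\PP(\gamma_0>1)>0$. As $\theta\to+\infty$, the positive part of $w_\theta(\gamma_0,\delta_0)\log\gamma_0$ has expectation tending to infinity, while the negative part decreases. Thus $\log\gamma_0$ has positive mean under the new law for large $\theta$. By the law of large numbers, $\delta_k/(X_kX_{k+1})$ then decays exponentially.
\end{proof}

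The direct statement is known (section 3 of \cite{Herent}; see also th.~5.6.8 in \cite{Chhaibi}). We include the proof in the form we need.

\begin{proposition}\label{direct}
Let $\Lambda(z,\cdot):=GIG(\lambda,a/\sqrt z,a/\sqrt z)$. If $\mu_{\delta_0}=\Lambda(\delta_0,\cdot)$ a.s., then $\mathcal L(X_n\mid\cZ_n)=\Lambda(Z_n,\cdot)$ for all $n\ge1$.
\end{proposition}
\begin{proof}
Under $\PP^\delta$, the density of $(\log X_1,\dots,\log X_n)$ is proportional to
$$X_n^\lambda\exp\Big(-\frac{a^2}2\sum_{k<n}\frac{\gamma_k+\gamma_k^{-1}}{\delta_k}\Big).$$
For $k=1,\dots,n-1$ in turn, replace the coordinate $\log X_k$ by $\log Z_{k+1}=\log(Z_kX_{k+1}+\delta_k)-\log X_k$. Each step is a diffeomorphism of $\R^n$ with Jacobian $-1$. The result follows from \eqref{energy}.
\end{proof}

\section{Regularity of the lower corner}\label{fourier}

In this section we fix $s\in(0,1)$ and $R>1$. The $\delta_k$ are deterministic numbers in $[1/R,R]$, and the $\gamma_k$ are independent with possibly different laws in $\cM(s,R)$. The positive constants $C$ and $\varepsilon_i$ depend only on $s$ and $R$, and $C$ may change from line to line. Let $L$ be the smallest integer with $(L-1)s>1$, and set
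$$Y=(Y_1,Y_2):=(X_L^2,\,X_LZ_L).$$

\begin{lemma}\label{decay}
For all $\xi\in\R^2\setminus\{0\}$, $\ |\E(e^{i\xi\cdot Y})|\le C|\xi|^{-\varepsilon_1}$.
\end{lemma}
\begin{proof}
We may assume that $|\xi|$ is large. Since $Y_2=\sum_{k<L}\delta_k\gamma_k\prod_{k<j<L}\gamma_j^2$,
$$\xi\cdot Y=(\xi_1\gamma_0^2+\xi_2\delta_0\gamma_0)\,\gamma_1^2\cdots\gamma_{L-1}^2+\text{terms not involving }\gamma_0 .$$
Let $(\gamma'_k)$ be an independent copy of $(\gamma_k)$. We apply the Cauchy--Schwarz inequality $L$ times, duplicating $\gamma_0,\gamma_1,\dots,\gamma_{L-1}$ in turn. This gives
$$|\E(e^{i\xi\cdot Y})|^{2^L}\le\E\big(e^{i\Delta V_1\cdots V_{L-1}}\big),$$
where $V_j:=\gamma_j^2-\gamma_j'^2$ and $\Delta:=(\gamma_0-\gamma_0')\big(\xi_1(\gamma_0+\gamma_0')+\xi_2\delta_0\big)$. These variables are independent, $|V_j|\le R^2$, and $\PP(V_j\in I)\le C|I|^s$ for all intervals $I$. By Theorem \ref{Bourgain}, applied conditionally on $\Delta$, the right-hand side is at most
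$$C|\xi|^{-\varepsilon_0/2}+\PP(|\Delta|\le|\xi|^{1/2}).$$

If $|\Delta|\le|\xi|^{1/2}$, then $|\gamma_0-\gamma_0'|\le|\xi|^{-1/4}$ or $|\xi_1(\gamma_0+\gamma_0')+\xi_2\delta_0|\le|\xi|^{3/4}$. The first event has probability at most $C|\xi|^{-s/4}$. If $|\xi_1|\le|\xi|/(8R^2)$, the second is empty, because its left-hand side is at least $|\xi|/(4R)$. Otherwise, given $\gamma'_0$, it confines $\gamma_0$ to an interval of length $C|\xi|^{-1/4}$, so its probability is at most $C|\xi|^{-s/4}$.
\end{proof}

We now convert this decay into an operator bound, which can be iterated. Let $\|\cdot\|$ be the norm of $L^2(\R_+^*,d\xi/\xi)$. For a bounded Borel function $f$ with compact support in $\R_+^*$, put
$$Tf(\xi):=\E\big(e^{i\xi N_L}f(\xi/X_L^2)\big),\qquad\xi>0.$$
The change of variable in the next proof is a continuous analogue of a counting argument of Chung in the hypercube \cite{Chung}.

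\begin{lemma}\label{operator}
If $f$ vanishes on $(0,t)$, then $\|Tf\|\le Ct^{-\varepsilon_2}\|f\|$.
\end{lemma}
\begin{proof}
Let $Y',Y''$ be independent copies of $Y$. We expand $|Tf(\xi)|^2$, use $N_L=Y_2/Y_1$, and substitute $\xi=vY_1Y_1'$:
$$\|Tf\|^2=\int_0^\infty\E\Big(k_v(Y,Y')\,f(vY_1')\,\overline{f(vY_1)}\Big)\frac{dv}v,\qquad k_v(y,y'):=e^{iv(y_2y_1'-y_1y_2')}.$$
By the Cauchy--Schwarz inequality, first in $Y$ and then in $(Y',Y'')$, the integrand has modulus at most $J(v)^{1/4}\,\E|f(vY_1)|^2$, where
$$J(v):=\E\Big|\E\big(k_v(Y,Y')\overline{k_v(Y,Y'')}\mid Y',Y''\big)\Big|^2 .$$
The inner expectation is the characteristic function of $Y$ at a point of norm $v|Y'-Y''|$. By Lemma \ref{decay},
$$J(v)\le\PP(|Y_1'-Y_1''|\le v^{-1/2})+Cv^{-\varepsilon_1}\le Cv^{-s/2}+Cv^{-\varepsilon_1}.$$
The probability was estimated by conditioning on all the variables except one factor of $Y'_1$. Since also $J\le1$, we get $J(v)^{1/4}\le Cv^{-2\varepsilon_2}$ for some $\varepsilon_2>0$. Only the values $v\ge tR^{-2L}$ contribute to the integral, and $\int_0^\infty\E|f(vY_1)|^2\,dv/v=\|f\|^2$.
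\end{proof}

\begin{proposition}\label{smooth}
There is an integer $m=m(s,R)$ with the following property. For all $c,u\ge0$, the variable $\log(cX_m+Z_m+u/X_m)$ has a density $q$, and
$$\|q(\cdot-h)-q\|_{L^1}\le C(1+c+u)^{3/2}|h|^{1/2},\qquad h\in\R.$$
\end{proposition}
\begin{proof}
Let $K:=\lceil2/\varepsilon_2\rceil$, $m:=KL$ and $\rho:=R^{2m}$. Let $T_1,\dots,T_K$ be the operators associated with the $K$ consecutive blocks of $L$ increments. By \eqref{blocks},
$$T_1\cdots T_Kf(\xi)=\E\big(e^{i\xi N_m}f(\xi/X_m^2)\big).$$
Fix $\eta\in\R$, and put $U:=N_m+u/X_m^2$ and $\Psi(\xi):=\E(X_m^{i\eta}e^{i\xi U})$. For $t\ge1$ choose
$$f(\xi):=\xi^{-i\eta/2}e^{iu\xi}\,\mathbf 1_{[t/\rho,\,2t\rho]}(\xi).$$
Then $\|f\|\le C$, and $|T_1\cdots T_Kf|=|\Psi|$ on $[t,2t]$. The function $f$ and all the $T_j\cdots T_Kf$ vanish on $(0,t/\rho^2)$. Applying Lemma \ref{operator} $K$ times, we obtain
$$\int_t^{2t}|\Psi(\xi)|^2\,\frac{d\xi}\xi\le Ct^{-4},$$
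uniformly in $\eta$ and $u$. Negative $\xi$ are handled by conjugation, which changes $\eta$ into $-\eta$. Summing over dyadic $t$ gives $\int_\R(1+\xi^2)|\Psi(\xi)|^2d\xi\le C$.

Hence the complex measure $\E(X_m^{i\eta};U\in dy)$ has a density $\varphi$ in the Sobolev space $H^1(\R)$, with $\|\varphi'\|_{L^2}\le C$. Its support is a compact subset of $(0,C(1+u)]$. Since $cX_m+Z_m+u/X_m=X_m(c+U)$, an integration by parts gives
\begin{align*}
\big|\E\big((cX_m+Z_m+u/X_m)^{i\eta}\big)\big|&=\Big|\int(c+y)^{i\eta}\varphi(y)\,dy\Big|\\
&=\Big|\int\frac{(c+y)^{1+i\eta}}{1+i\eta}\,\varphi'(y)\,dy\Big|\le\frac{C(1+c+u)^{3/2}}{1+|\eta|}.
\end{align*}
This characteristic function is square integrable, so $q$ exists. By Plancherel's formula,
$$\|q(\cdot-h)-q\|_{L^2}^2\le C(1+c+u)^3\int_\R\frac{\min(4,h^2\eta^2)}{\eta^2}\,d\eta\le C(1+c+u)^3|h|.$$
Finally, $X_m$ and $Z_m$ lie in $[1/C,C]$, so $q$ is supported in an interval of length $C$. The $L^1$ bound follows from the Cauchy--Schwarz inequality.
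\end{proof}

\section{Independence of the limiting $N$-part and the lower corner}

We return to i.i.d.\ increments. We write $\|\cdot\|_1$ both for the $L^1$ norm of a function and for the total variation norm of a signed measure.

\begin{proposition}\label{forget}
Assume \eqref{H} and $N_\infty<\infty$ a.s. Let $\psi$ be a function of $(g_0,\dots,g_{k-1})$, $k\ge1$, with $|\psi|\le1$ and $\E(\psi\mid\cD)=0$. Then the signed measures $\sigma_n:=\E^\delta(\psi\,;\log Z_n\in\cdot)$ satisfy $\|\sigma_n\|_1\to0$ almost surely.
\end{proposition}
\begin{proof}
Using \eqref{minor}, we realize $\PP^\delta$ as follows. Each index $j$ is \emph{marked}, independently of the others, with probability $p\mathbf 1_D(\delta_j)$. Given the marks, the $\gamma_j$ are independent, and $\gamma_j$ has law $\nu_{\delta_j}$ if $j$ is marked. Almost surely there are infinitely many runs of $m$ consecutive marked indices, with $m$ as in Proposition \ref{smooth}. We fix a sequence $(\delta_j)$ for which this property and $N_\infty<\infty$ hold $\PP^\delta$-a.s., and for which $\E^\delta\psi=0$. Let $\kappa_h$ be the uniform density on $[0,h]$.

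\emph{First, we compare $\sigma_n$ with $\sigma_n*\kappa_h$.} Let $\tau$ be the first $j\ge k$ such that $j,\dots,j+m-1$ are marked. On $\{\tau+m\le n\}$, let $X',Z'$ be the coefficients of $g_\tau\cdots g_{\tau+m-1}$, and $X'',N''$ those of $g_{\tau+m}\cdots g_{n-1}$. By \eqref{blocks},
$$Z_n=\frac{X''}{X_\tau}\Big(X_\tau Z_\tau\,X'+Z'+\frac{N''}{X'}\Big),\qquad N''\le X_{\tau+m}^2N_\infty .$$
Condition on the marks and on the $\gamma_j$ with $j\notin[\tau,\tau+m)$. This fixes $\psi$, $X''/X_\tau$, $c=X_\tau Z_\tau$ and $u=N''$, and Proposition \ref{smooth} applies to the remaining variables. Therefore
\begin{equation}\label{step1}
\|\sigma_n-\sigma_n*\kappa_h\|_1\le2\,\PP^\delta(\tau+m>n)+\omega(h),
\end{equation}
where
$$\omega(h):=\E^\delta\min\Big(2,\ C\big(1+X_\tau Z_\tau+X_{\tau+m}^2N_\infty\big)^{3/2}h^{1/2}\Big).$$
By dominated convergence, $\omega(h)\to0$ as $h\to0$.

\emph{Next, we show that $\|\sigma_n*\kappa_h\|_1\to0$ for fixed $h$.} For $n\ge l\ge k$,
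$$\log Z_n=\log Z_l+\sum_{j=l}^{n-1}\log\gamma_j+\log\frac{N_n}{N_l}.$$
The middle sum is independent of $(\psi,Z_l)$ under $\PP^\delta$. Let $\pi_{l,n}$ be its law. Since $\|\kappa_h(\cdot-t)-\kappa_h\|_1\le2\min(1,|t|/h)$,
\begin{equation}\label{step2}
\|\sigma_n*\kappa_h-\sigma_l*\kappa_h*\pi_{l,n}\|_1\le2\,\E^\delta\min\Big(1,\frac1h\log\frac{N_\infty}{N_l}\Big).
\end{equation}
The function $\sigma_l*\kappa_h$ has integral zero, and the number of marked indices in $[l,n)$ tends to infinity with $n$. Conditioning on the marks and using Lemma \ref{flat}, we get $\|\sigma_l*\kappa_h*\pi_{l,n}\|_1\to0$ as $n\to\infty$. The right-hand side of \eqref{step2} does not depend on $n$ and tends to $0$ as $l\to\infty$. Hence $\|\sigma_n*\kappa_h\|_1\to0$.

With \eqref{step1}, this gives $\limsup_n\|\sigma_n\|_1\le\omega(h)$ for every $h>0$.
\end{proof}

\begin{cor}\label{indep}
Assume \eqref{H}, \eqref{C} and $N_\infty<\infty$ a.s. Then $N_\infty$ and $Z$ are conditionally independent given $\cD$.
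\end{cor}
\begin{proof}
Let $f$ be bounded and continuous. Since $f(N_n)\to f(N_\infty)$ in $L^2$, martingale convergence gives
\begin{equation}\label{mart}
M_n:=\E(f(N_n)\mid\cZ_n)\longrightarrow M:=\E(f(N_\infty)\mid\cZ_\infty)\quad\text{in }L^2 .
\end{equation}
By \eqref{C}, $M_n$ is a function of $Z_n$ and of the $\delta_j$. For $\psi$ as in Proposition \ref{forget} we thus have $|\E^\delta(\psi M_n)|\le\|f\|_\infty\|\sigma_n\|_1\to0$, and so $\E(\psi M)=0$. The multiples of such $\psi$ are dense in the orthogonal complement of $L^2(\cD)$ in $L^2(\sigma(g_j,\,j\ge0))$. Hence $M$ is $\cD$-measurable.
\end{proof}

\section{A characterization of GIG distributions without regularity}

For GIG increments with $\lambda>0$, the variable $N_\infty$ is independent of $Z$ (Proposition 6.2 in \cite{Herent}). The following converse does not require \eqref{H}.

\begin{proposition}\label{boundary}
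Assume that $N_\infty<\infty$ a.s.\ and that, with positive probability, $\mu_{\delta_0}$ is not a Dirac mass. If $N_\infty$ and $Z$ are conditionally independent given $\cD$, then there are constants $\lambda,a>0$ such that $\mu_{\delta_0}=GIG(\lambda,a/\sqrt{\delta_0},a/\sqrt{\delta_0})$ a.s.
\end{proposition}
\begin{proof}
Let $N'_\infty$ be the limit built from the increments $g_1,g_2,\dots$ We work under $\PP^\delta$, for a typical sequence $(\delta_j)$. The variables
$$U:=N_1=\delta_0/\gamma_0\quad\text{and}\quad V:=\delta_0^2/N'_\infty$$
are positive and independent. By \eqref{blocks}, $N_\infty=U+U^2/V$. Together with \eqref{tele}, this gives
\begin{equation}\label{MYpair}
\frac1U-\frac1{U+V}=\frac1{N_\infty},\qquad \frac1{U+V}=\sum_{k=1}^{\infty}\frac{\delta_k}{Z_kZ_{k+1}}.
\end{equation}
By assumption these two variables are independent.

Some $\gamma_j$ with $j\ge1$ is non-constant, and $N'_\infty$ is strictly decreasing in $\gamma_j$ when the other increments are fixed. So $V$ is non-constant. If $U$ were constant, the variables \eqref{MYpair} would be strictly monotone functions of $V$, and could not be independent. Thus Theorem \ref{LW} applies.

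Writing its parameter $\alpha$ as $\alpha'/\delta_0^2$, we find $\lambda,\alpha',\beta>0$, which may depend on $(\delta_j)$, such that
$$\mu_{\delta_0}(dx)\propto x^{\lambda-1}e^{-(\alpha'/x+\beta x)/\delta_0}dx,\qquad \frac1{N'_\infty}\sim\Gamma(\lambda,\alpha'),\qquad\frac1{N_\infty}\sim\Gamma(\lambda,\beta).$$
By the first relation, $(\lambda,\alpha')$ is a measurable function of $\delta_0$. By the second, it is a measurable function of $(\delta_j)_{j\ge1}$. It is therefore independent of itself, hence constant. By stationarity, the law of $1/N_\infty$ given $\cD$ is then also $\Gamma(\lambda,\alpha')$. So $\beta=\alpha'$, and we take $a^2=2\beta$.
\end{proof}

\begin{theorem}\label{general}
Let $(\gamma_n,\delta_n)_{n\ge0}$ be i.i.d.\ in $(\R_+^*)^2$ and satisfy \eqref{H}. The following are equivalent.
\begin{enumerate}[(i)]
\item The process $(\delta_{n-1},Z_n)_{n\ge1}$ is a Markov chain.
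\item Almost surely, $Z$ is a Markov chain under $\PP^\delta$.
\item There is a kernel $\Lambda$ such that $\mathcal L(X_n\mid\cZ_n)=\Lambda(Z_n,\cdot)$ for all $n\ge1$.
\item There are $\lambda\in\R$ and $a>0$ such that $\mathcal L(\gamma_0\mid\delta_0)=GIG(\lambda,a/\sqrt{\delta_0},a/\sqrt{\delta_0})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{direct} shows that (iv) implies (iii). By \eqref{rec}, (iii) implies (i) and (ii).

Assume (i) or (ii). Then \eqref{C} holds by Lemma \ref{MtoC}. Both operations of Lemma \ref{sym} preserve \eqref{H}, and operation (a) only changes the sign of $\lambda$ in (iv). By \eqref{H}, $\gamma_0$ is not a.s.\ equal to $1$, so we may assume that $\PP(\gamma_0>1)>0$. Operation (b) with a large $\theta$ then produces a law satisfying \eqref{H}, \eqref{C} and $N_\infty<\infty$. By Corollary \ref{indep} and Proposition \ref{boundary}, this law satisfies (iv) with some parameters $\lambda_1,a_1$. Dividing by $w_\theta$, we get for the original law
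$$\mu_{\delta_0}(dx)\propto x^{\lambda_1-\theta-1}\exp\Big(-\frac{a_1^2-2}{2\delta_0}\Big(x+\frac1x\Big)\Big)dx\quad\text{on }\R_+^*.$$
This measure is finite only if $a_1^2>2$, which proves (iv).
\end{proof}

Taking $\delta_n=1$, we obtain the result announced in the introduction. Any other constant value $\delta\in\R^*$ merely multiplies $Z$ by $\delta$.

\begin{theorem}\label{main}
Let $\delta_n=1$, and let $\mu$ be any probability measure on $\R_+^*$ which is not carried by a set of Hausdorff dimension zero. The following are equivalent.
\begin{enumerate}[(i)]
\item $Z$ is a Markov chain, possibly inhomogeneous.
\item The Rogers--Pitman condition \eqref{RP} holds for some kernel $\Lambda$.
\item $\mu=GIG(\lambda,a,a)$ for some $\lambda\in\R$ and $a>0$.
\end{enumerate}
\end{theorem}

\section{The case of dimension zero}

In this section $\delta_n=1$ and the $\gamma_n$ have law $\mu$.

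\subsection{Optimality of the threshold}
Call \emph{gauge} a non-decreasing function $h:(0,1]\to\R_+^*$ such that $h(r)/r$ is non-increasing. We say that $\mu$ is \emph{$h$-regular} if there is $C$ such that $\mu(I)\le Ch(|I|)$ for all intervals with $0<|I|\le1$.

\begin{theorem}\label{sharp}
Let $h$ be a gauge.
\begin{enumerate}[(a)]
\item If $h(r)=O(r^s)$ as $r\to0$ for some $s>0$, then every $h$-regular law for which $Z$ is a Markov chain is of the form $GIG(\lambda,a,a)$.
\item Otherwise, there is a non-atomic $h$-regular law on $[1,2]$ for which \eqref{RP} holds and $Z$ is a homogeneous Markov chain.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (a), $\mu$ vanishes on sets of dimension zero and Theorem \ref{main} applies.

In case (b), take the measure $\mu$ and the set $F$ of Lemma \ref{cantor}. Almost surely the $\gamma_i$ are distinct elements of $F$. For $n\ge2$,
$$Z_n=\sum_{k=0}^{n-1}\ \prod_{i<k}\gamma_i^{-1}\prod_{k<j<n}\gamma_j .$$
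By algebraic independence, a real number has at most one expression as a Laurent polynomial with integer coefficients in the elements of $F$. The monomial of index $k$ above has exactly $k$ negative exponents. So $Z_n\ne1$, and the value of $Z_n$ determines $n$ and each monomial. The negative exponents then give $\gamma_0,\dots,\gamma_{n-2}$ successively, and the monomial of index $0$ gives $\gamma_{n-1}$.

An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse. Hence there is one Borel function $G$ such that $X_n=G(Z_n)$ a.s.\ for all $n\ge2$. Then \eqref{RP} holds with $\Lambda(1,\cdot)=\mu$ and, for $z\neq1$, with $\Lambda(z,\cdot)$ the Dirac mass at $G(z)$. By \eqref{rec}, $Z$ is a homogeneous Markov chain.
\end{proof}

\subsection{Reconstruction of the walk}
Say that $Z$ \emph{determines the walk} if $\gamma_0$ is a.s.\ equal to a measurable function of $(Z_n)_{n\ge1}$. By \eqref{tele}, the same is then true of every $X_n$. The examples above have this property. We show that this is a general feature of dimension zero.

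\begin{proposition}\label{reconstruct}
Assume that $\E|\log\gamma_0|<\infty$. If $\E\log\gamma_0\le0$, or if $\mu$ is zero-dimensional, then $Z$ determines the walk.
\end{proposition}
\begin{proof}
The first case is treated as in section 6 of \cite{Herent}. We have $X_k\le1$ infinitely often, and at infinitely many of these times $\gamma_k$ is at most a median of $\mu$. So $N_\infty=\infty$, and \eqref{tele} gives $\gamma_0=\sum_{k\ge1}1/(Z_kZ_{k+1})$.

Let now $\mu$ be zero-dimensional and $\E\log\gamma_0>0$, so that $N_\infty<\infty$. Let $(\gamma_k')$ be a copy of $(\gamma_k)$, conditionally independent of it given $Z$ and with the same lower corners. Put $\Delta:=\gamma_0'-\gamma_0$. We must show that $\Delta=0$ a.s. By \eqref{tele} and \eqref{rec},
$$X'_k=X_k+\Delta Z_k,\qquad\gamma'_k-\gamma_k=\frac{\Delta}{X_kX_k'}.$$
Moreover $X_k'/X_k=N_k/N_k'$ converges in $\R_+^*$. Set $S_k:=2\log X_k$ and $S'_k:=2\log X'_k$. If $\PP(\Delta\ne0)>0$, there are $c\ge1$ and an event $\Omega_0$ of probability $p_0>0$ on which
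\begin{equation}\label{close}
|S_k-S_k'|\le c\quad\text{and}\quad\big|S_k+\log|\gamma_k'-\gamma_k|\big|\le c\qquad\text{for all }k.
\end{equation}
The random walk $S$ has a finite positive mean, so its overshoots are tight and its renewal measure is bounded on unit intervals (chapters XI and XII of \cite{Feller}). Enlarging $c$, we may therefore assume that for each integer $j\ge1$ the event $\Omega_j:=\{\exists k:|S_k-j|\le c\}$ has probability at least $1-p_0/4$.

We claim that there are Borel sets $A_j,A'_j$, $j\ge1$, with $\sum_j\mu(A_j)=\infty$, $\sum_j\mu(A'_j)<\infty$ and
\begin{equation}\label{annulus}
x\in A_j,\quad e^{-j-2c}\le|y-x|\le e^{-j+2c}\quad\Longrightarrow\quad y\in A_j'.
\end{equation}
Let $r_j:=e^{-j-2c}/4$ and $r_j':=2e^{-j+2c}$. For $\eta>0$, put
$$G_j:=\{x>0:\mu(B(x,r'_j))\le(1+\eta)\,\mu(B(x,r_j))\}.$$
Since $r'_j/r_j$ is constant, a point lying in only finitely many $G_j$ satisfies $\mu(B(x,r))=O(r^s)$ for some $s>0$. By Lemma \ref{dim} these points form a $\mu$-null set, so $\sum_j\mu(G_j)=\infty$. Take a maximal family of disjoint balls $B(x_i,r_j)$ centered in $G_j$, and set
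$$A_j:=\bigcup_iB(x_i,2r_j)\supset G_j,\qquad A_j':=\bigcup_i\big(B(x_i,r_j')\setminus B(x_i,r_j)\big).$$
Then \eqref{annulus} holds and $\mu(A'_j)\le\eta\,\mu(A_j)$. We use this construction with $\eta=2^{-1},2^{-2},\dots$ on successive finite ranges of $j$, each chosen so that the sum of the $\mu(A_j)$ over it lies in $[1,2]$. This proves the claim.

The expected number of pairs $(j,k)$ with $|S_k'-j|\le2c$ and $\gamma'_k\in A'_j$ is
$$\sum_j\mu(A_j')\sum_k\PP(|S_k-j|\le2c)<\infty .$$
On the other hand, by Markov's inequality, for each $n$ we have $\sum_{j\le n}\mu(A_j)\mathbf 1_{\Omega_j}\ge\frac12\sum_{j\le n}\mu(A_j)$ with probability at least $1-p_0/2$. So, with probability at least $1-p_0/2$,
$$\sum_k\mu\Big(\bigcup_{j:\,|S_k-j|\le c}A_j\Big)\ge\frac1{2c+1}\sum_j\mu(A_j)\mathbf 1_{\Omega_j}=\infty .$$
On this event, L\'evy's conditional Borel--Cantelli lemma gives infinitely many pairs $(j,k)$ with $|S_k-j|\le c$ and $\gamma_k\in A_j$. On $\Omega_0$, by \eqref{close} and \eqref{annulus}, each of them satisfies $|S_k'-j|\le2c$ and $\gamma_k'\in A'_j$. The two events meet with probability at least $p_0/2$, a contradiction.
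\end{proof}

\begin{theorem}\label{lossy}
Let $\mu$ be any law on $\R_+^*$ with $\E|\log\gamma_0|<\infty$. Then $Z$ is a Markov chain which does not determine the walk if and only if $\mu=GIG(\lambda,a,a)$ with $\lambda>0$ and $a>0$.
\end{theorem}
\begin{proof}
For a GIG law, $\E\log\gamma_0$ has the sign of $\lambda$ (Lemma 5.4 in \cite{Herent}). Necessity therefore follows from Proposition \ref{reconstruct} and Theorem \ref{main}. Conversely, if $\mu=GIG(\lambda,a,a)$ with $\lambda>0$, then $Z$ is a Markov chain, and the non-constant variable $N_\infty$ is independent of $Z$ by Corollary \ref{indep}.
\end{proof}

\subsection{Symmetric laws}
Under a symmetry assumption, time reversal can replace Section \ref{fourier}. The next theorem applies for instance to every law with support $\{x,1/x\}$.

\begin{theorem}\label{symmetric}
Assume that, for some $\theta\in\R$, the measure $x^{-\theta}\mu(dx)$ is invariant under $x\mapsto1/x$. Then $Z$ is a Markov chain if and only if $\gamma_0=1$ a.s.\ or $\mu=GIG(\theta,a,a)$ for some $a>0$.
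\end{theorem}
\begin{proof}
Only necessity needs a proof. Suppose that $Z$ is Markov and that $\gamma_0$ is not a.s.\ equal to $1$. Then \eqref{C} holds, and $\mu$ charges both $(0,1)$ and $(1,\infty)$. Operation (b) of Lemma \ref{sym} preserves the symmetry assumption, with another value of $\theta$, and can be undone as in the proof of Theorem \ref{general}. So we may assume that $N_\infty<\infty$.

Fix $n$. The law of the reversed increments \eqref{reverse} has density $X_n^{-2\theta}$ with respect to the law of the original ones. By \eqref{C}, the density of $(\check Z_1,\dots,\check Z_n)$ with respect to the law of $(Z_1,\dots,Z_n)$ is $\E(X_n^{-2\theta}\mid Z_n)$. Since $\check Z_n=Z_n$, this density equals $1$. Thus $(\check Z_k,Z_n)$ and $(Z_k,Z_n)$ have the same law.

In \eqref{mart}, write $M_k=f_k(Z_k)$, which is possible by \eqref{C}. For $n\ge2k$, the variables $Z_k$ and $\check Z_k$ are independent, so
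$$\sqrt{2\operatorname{Var}(M_k)}=\|f_k(Z_k)-f_k(\check Z_k)\|_{L^2}\le2\|M_k-M_n\|_{L^2}.$$
Letting $n\to\infty$ and then $k\to\infty$ shows that $M$ is constant. Hence $N_\infty$ is independent of $Z$, and $\mu=GIG(\lambda,a,a)$ by Proposition \ref{boundary}. The symmetry forces $\lambda=\theta$.
\end{proof}

\section{Appendix}

Let $\Gamma(\lambda,\alpha)$ be the law with density proportional to $x^{\lambda-1}e^{-\alpha x}$ on $\R_+^*$. The following is Theorem 4.1 of \cite{LW}. Its last assertion follows from the first two by a change of variables.

\begin{theorem}[Letac--Weso{\l}owski]\label{LW}
Let $U,V$ be independent, positive and non-constant random variables. Assume that $\frac1{U+V}$ and $\frac1U-\frac1{U+V}$ are independent. Then there are $\lambda,\alpha,\beta>0$ such that $U$ has density proportional to $x^{-\lambda-1}e^{-\alpha x-\beta/x}$, $V\sim\Gamma(\lambda,\alpha)$, and $\frac1U-\frac1{U+V}\sim\Gamma(\lambda,\beta)$.
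\end{theorem}

For $n$ large in terms of $s$, which would be enough for us, the next theorem is due to Bourgain \cite{Bourgain}; see Proposition 3.2 in \cite{BD} for distinct laws. In the form below it is contained in Theorem 1.5 of \cite{OSS}, since the laws of the $V_j/A$ have uniformly bounded $s'$-energy for any fixed $s'\in(1/n,s)$.

\begin{theorem}[Bourgain; Orponen--de Saxc\'e--Shmerkin]\label{Bourgain}
Let $s\in(0,1)$, $n>1/s$ and $A\ge1$. There are $C,\varepsilon_0>0$, depending only on $s,n,A$, with the following property. If $V_1,\dots,V_n$ are independent, $|V_j|\le A$, and $\PP(V_j\in I)\le A|I|^s$ for all intervals $I$, then
$$|\E(e^{itV_1\cdots V_n})|\le C|t|^{-\varepsilon_0},\qquad t\ne0.$$
\end{theorem}

We also used a uniform version of a classical property of non-lattice random walks.

\begin{lemma}\label{flat}
Let $f\in L^1(\R)$ have integral zero. Then $\|f*\pi_1*\cdots*\pi_n\|_1\to0$ as $n\to\infty$, uniformly over all $\pi_j$ which are images under $\log$ of measures in $\cM(s,R)$.
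\end{lemma}
\begin{proof}
The functions with $\hat f\in\mathcal C_c^\infty(\R\setminus\{0\})$ are dense among integrable functions of integral zero. Indeed, a bounded function annihilating them has Fourier transform supported at $0$, so it is constant. We may thus assume that $f$ is of this type.

The set $\cM(s,R)$ is weakly compact and consists of non-atomic measures. Hence $|\hat\pi_j|\le\rho<1$ on the support of $\hat f$, with $\rho$ independent of $\pi_j$. Also $|\hat\pi_j'|\le\log R$. So $g:=f*\pi_1*\cdots*\pi_n$ satisfies $\|g\|_1\le C(\|\hat g\|_{L^2}+\|\hat g'\|_{L^2})=O(n\rho^{n-1})$.
\end{proof}

\begin{lemma}\label{cantor}
Let $h$ be a gauge which is not $O(r^s)$ for any $s>0$. There is a non-atomic $h$-regular probability measure $\mu$ carried by a compact set $F\subset[1,2]$ which is algebraically independent over $\mathbb Q$.
\end{lemma}
\begin{proof}
We may assume that $h(1)=1$. Let $(P_j)_{j\ge1}$ list the non-constant integer polynomials in finitely many variables, each one infinitely often. We construct nested generations of intervals, starting from $[1,2]$. Generation $j$ consists of disjoint closed intervals of the same length $\ell_j$ and the same mass $m_j\le h(\ell_j)$.

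Let $I_1,\dots,I_n$ form generation $j-1$, and let $d$ be the degree of $P_j$. Put
$$Q:=(d+1)^n,\qquad\vartheta:=2^{1/Q},\qquad\vartheta_i:=\vartheta^{(d+1)^{i-1}}\quad(1\le i\le n).$$
The monomials in the $\vartheta_i$ of degree at most $d$ in each variable are $1,\vartheta,\dots,\vartheta^{Q-1}$. They are linearly independent over $\mathbb Q$. Given an integer $q\ge1$, call \emph{grid points} of $I_i$ the elements of $I_i\cap(\vartheta_i+q^{-1}\mathbb Z)$.

If the coordinates of $x$ are grid points of distinct intervals, then $q^dP_j(x)$ is a non-zero element of $\mathbb Z[\vartheta]$ whose conjugates are $O(q^d)$. Its norm is a non-zero integer. Therefore
$$|P_j(x)|\ge c\,q^{-dQ},$$
with $c>0$ independent of $q$ and $x$.

Let $b:=dQ+1$. By assumption, we can choose $\ell_j$ arbitrarily small with $h(\ell_j)\ge\ell_j^{1/(2b)}$. Set $q:=\lfloor\ell_j^{-1/b}\rfloor$, so that $\ell_j\le q^{-dQ-1}$. In each $I_i$ we keep $\lceil q\ell_{j-1}/2\rceil$ intervals $[y,y+\ell_j]\subset I_i$, where $y$ is a grid point, and share the mass of $I_i$ equally among them. If $\ell_j$ is small enough, this is possible, and:
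\begin{itemize}
\item the new intervals are disjoint, and there are at least two in each $I_i$;
\item $P_j(x)\neq0$ when the coordinates of $x$ lie in new intervals contained in distinct $I_i$;
\item $m_j\le2m_{j-1}/(q\ell_{j-1})\le\ell_j^{1/(2b)}\le h(\ell_j)$.
\end{itemize}

Let $F$ be the intersection of the generations and $\mu$ the limiting measure, which has no atom. Finitely many distinct points of $F$ lie in distinct intervals of every late generation. So $F$ is algebraically independent. Finally, let $I$ be an interval of length $r\in[\ell_j,\ell_{j-1}]$. It meets at most two intervals of generation $j-1$, hence at most $2(qr+2)$ of generation $j$. Since $h$ is a gauge,
$$\mu(I)\le2(qr+2)m_j\le4r\,\frac{h(\ell_{j-1})}{\ell_{j-1}}+4h(\ell_j)\le8h(r).$$
\end{proof}

\end{document}
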